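# Minimax rates for kernel distribution regression under an arbitrary meta-distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fast convergence rates known for kernel distribution regression assume an eigenvalue decay that depends on the unknown law of the input distributions. We remove this assumption. For the Sinkhorn, Sobolev mean and sliced Wasserstein embeddings, we determine the minimax prediction rate over all input laws. The rates are explicit in the dimension $d$, the number $n$ of bags and the bag size $N$, and they are sharp up to factors $n^{o(1)}$. We treat both well-specified regression functions and analytic ones, which need not belong to the reproducing kernel Hilbert space. Kernel ridge regression is optimal in every case. We also determine all inclusions between the regression models of the three embeddings.

**Keywords.** Distribution regression, minimax rates, optimal transport, Kolmogorov widths.

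## 1. Introduction

### 1.1 Regression on distributions through Hilbertian embeddings

In distribution regression one learns $f^\star$ from independent responses

$$Y_i=f^\star(\mu_i)+\varepsilon_i,\qquad i=1,\dots,n,$$

where the covariates $\mu_i$ are probability measures on a subset of $\mathbb R^d$. Each is seen only through a bag of $N$ sample points. The law of $\mu_i$ is called the meta-distribution.

The usual method embeds the measures in a Hilbert space and runs kernel ridge regression there. Three standard embeddings are kernel means (Szabó et al., 2016), sliced quantile functions (Meunier et al., 2022) and Sinkhorn potentials (Bachoc et al., 2023a).

### 1.2 Existing rates under two-stage sampling

Following Caponnetto and De Vito (2007), the theory assumes that $f^\star$ lies in the reproducing kernel Hilbert space (RKHS) and that the kernel integral operator has eigenvalues of order $m^{-b}$. In this framework, Szabó et al. (2016), Fang et al. (2020) and Bachoc et al. (2023b) give bag sizes that suffice to recover the rate for exactly observed measures. Without an eigenvalue assumption, Meunier et al. (2022) obtain the squared error $n^{-1/2}+N^{-1/4}$ for the sliced Wasserstein kernel.

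These results do not say what $b$ is, and so they do not say how hard the problem is. Bachoc et al. (2023b) leave two questions open. How does $b$ depend on the dimension (their Remark 4.5)? How do the RKHSs of the three embeddings compare (their Section 6)?

### 1.3 Contributions

We address both questions. Put $\bar d=\max(d,2)$ and $\ell_n=(\log n/\log\log n)^{d/(d+1)}$. Our main result is that the minimax squared error for predicting from a new bag, over all meta-distributions, is the sum of a term in $n$ and a term in $N$. They are given in the table, where powers of $n$ are sharp up to $n^{o(1)}$.

| Embedding | Worst-case $b$ | $f^\star$ in the RKHS | $f^\star$ analytic | Term in $N$ |
|---|---|---|---|---|
| Sinkhorn | $\infty$ | $n^{-1}e^{\Theta(\ell_n)}$ | $n^{-1}$ | $N^{-1}$ |
| Mean, Sobolev order $s$ | $2s/d$ | $n^{-2s/(2s+d)}$ | $n^{-1+d/(2s)}$ | $N^{-1}$ |
| Sliced Wasserstein | $1+2/\bar d$ | $n^{-(\bar d+2)/(2\bar d+2)}$ | $n^{-2/(\bar d+2)}$ | $N^{-1/2}$ |

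For the sliced Wasserstein kernel, this improves both terms of the bound of Meunier et al. (2022). Neither new exponent can be improved, even when the test measure is known exactly.

For the Sinkhorn kernel, the rate is nearly parametric in every dimension. In particular, the usual two-sided eigenvalue assumption never holds.

The analytic column covers misspecified problems, such as learning a population average $\int\phi\,d\mu$ with the mean embedding. One tuning of kernel ridge regression attains this column for all three embeddings.

Finally, none of the three RKHSs contains another. At the level of analytic functions there is exactly one inclusion: the mean embedding model contains the Sinkhorn model.

### 1.4 Organization

Section 2 sets the notation. Section 3 reduces the rates to two geometric conditions on the embedding. Section 4 treats and compares the three embeddings, and Section 5 concludes. The proofs are in the Appendix.

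### 1.5 Complementary work

Póczos et al. (2013) obtain polynomial rates when the meta-distribution has finite doubling dimension. Linero et al. (2026) treat linear functionals. For finitely smooth functionals of an infinite-dimensional input, polynomial rates are in general impossible (Mas, 2012; Adcock et al., 2025), which motivates the analytic class. In operator learning, holomorphic targets are studied by Reinhardt et al. (2024), Hoang et al. (2026) and Alberti et al. (2026). Those works are the closest to the abstract results of Section 3.

Takhanov (2026) links worst-case eigenvalues to Kolmogorov widths. Cohen and DeVore (2016) bound widths under holomorphic maps, and Li and Zhang (2026) show by a dyadic block expansion that the decay exponent is preserved. Lemmas A.1 and A.2 are quantitative versions of their theorem. Lemma A.3 follows the leave-one-out method of Mourtada and Rosasco (2022). Lemma A.4 is an infinite-dimensional counterpart of the approximation of analytic functions in van der Vaart and van Zanten (2009).

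The main new ingredients concern the geometry of the embedded set of all probability measures, and are in Appendices B and D.

## 2. Setting and notation

### 2.1 Model and risks

Let $\Omega$ be the closed unit ball of $\mathbb R^d$, and give $\mathcal P(\Omega)$ the weak topology. The pairs $(\mu_i,Y_i)$ are i.i.d., with $\mu_i\sim\mathcal L$, $|Y_i|\le1$ and $\mathbb E[Y_i\mid\mu_i]=f^\star(\mu_i)$. Given these pairs, we draw $N$ independent points from each $\mu_i$, with empirical measure $\mu_i^N$. The data are $(\mu_i^N,Y_i)_{i\le n}$, with $n\ge3$.

For an independent $\mu\sim\mathcal L$ with its own bag, define

$$R(\hat f)=\mathbb E\big(\hat f(\mu)-f^\star(\mu)\big)^2,\qquad R^{\rm bag}(\hat f)=\mathbb E\big(\hat f(\mu^N)-f^\star(\mu)\big)^2 .$$

The first risk is the customary one. The second applies when the new input is also seen through a sample.

Let $\mathfrak M_{n,N}(\mathcal F)$ and $\mathfrak M^{\rm bag}_{n,N}(\mathcal F)$ be the corresponding minimax risks. The supremum runs over **all** laws of $(\mu,Y)$ with $|Y|\le1$ and $f^\star\in\mathcal F$. Write $\mathfrak M_n(\mathcal F)$ for the minimax value of $R$ when the $\mu_i$ are observed. One can simulate bags from a known measure and average the predictions, so Jensen's inequality gives

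$$\mathfrak M_n\le\mathfrak M_{n,N}\le\mathfrak M^{\rm bag}_{n,N}.$$

Constants $c,C>0$ may depend on $d$, the embedding and fixed parameters, but never on $n$, $N$, $\mathcal L$ or $f^\star$. We write $\mathfrak M\approx n^{-\beta}+\delta$ if, for every $\eta>0$,

$$c(n^{-\beta-\eta}+\delta)\le\mathfrak M\le C(n^{-\beta+\eta}+\delta).$$

### 2.2 Embedding and estimator

An embedding is a continuous map $\mu\mapsto x_\mu$ into a separable Hilbert space $\mathcal H$. Its image $\mathcal E$ is compact. We write $f(\mu)=f(x_\mu)$ and

$$\delta_N^2=\sup_\mu\mathbb E\|x_{\mu^N}-x_\mu\|^2 .$$

Let $\mathcal K_\gamma$, with norm $\|\cdot\|_\gamma$, be the RKHS of $K_\gamma(x,y)=e^{-\gamma\|x-y\|^2}$. The ridge estimator $\hat f$ minimizes

$$\frac1n\sum_i\big(Y_i-f(\mu_i^N)\big)^2+\lambda\|f\|_\gamma^2 .$$

### 2.3 Two classes of regression functions

The *well-specified class* $\mathcal B$ is the unit ball of $\mathcal K_1$.

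For $0<r\le1$, let $\mathcal E_r$ be the open $r$-neighbourhood of $\mathcal E$ in the complexification $\mathcal H_{\mathbb C}$. The *analytic class* $\mathcal A_r$ consists of the real functions on $\mathcal E$ that have a holomorphic extension to $\mathcal E_r$ bounded by $1$.

We have $e^{-2}\mathcal B\subset\mathcal A_r$ (Appendix A.1). Up to scaling, $\mathcal A_r$ also contains every continuous polynomial in $x_\mu$. Examples are $\int\phi\,d\mu^{\otimes k}$ with smooth $\phi$ for the Sobolev mean embedding, and the squared sliced Wasserstein distance to a fixed measure for the sliced embedding.

## 3. Minimax rates for a general Hilbertian embedding

### 3.1 Two geometric conditions

The Kolmogorov width of a set $\mathcal S$ is

$$d_m(\mathcal S)=\inf_{\dim V\le m}\ \sup_{x\in\mathcal S}\operatorname{dist}(x,V).$$

**Condition 3.1** (Width exponent $\alpha\in(0,\infty]$). For every $a<\alpha$, $d_m(\mathcal E)=O(m^{-a})$.

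**Condition 3.2** (Superposition, $\alpha<\infty$). For each $k\ge1$ there is $c_k>0$ with the following property. For each $m\ge1$ there are a number $\rho\ge c_km^{-\alpha}$, linear contractions $A_1,\dots,A_k:\mathcal H\to\mathbb R^m$, and points $x_{\mathbf i}\in\mathcal E$ indexed by $\mathbf i\in\{1,\dots,m\}^k$, such that

$$A_lx_{\mathbf i}=\rho\,e_{i_l},\qquad l=1,\dots,k.$$

Here $e_1,\dots,e_m$ is the standard basis. Neither condition involves $\mathcal L$.

Let $\sigma_m(\mathcal L)$ be the $m$th eigenvalue of the integral operator of $K_1$ on $L^2(\mathcal L)$.

**Theorem 3.3.** Under Condition 3.1, $\sup_{\mathcal L}\sigma_m(\mathcal L)=O(m^{-1-2a})$ for every $a<\alpha$. Under Condition 3.2, $\sup_{\mathcal L}\sigma_m(\mathcal L)\ge cm^{-1-2\alpha}$.

When both conditions hold, the worst-case eigenvalue exponent is therefore $b=1+2\alpha$.

### 3.2 Upper bounds

**Theorem 3.4.** Assume Condition 3.1 and fix $0<a<\alpha$.

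1. If $f^\star\in\mathcal B$, $\gamma=1$ and $\lambda=n^{-(2a+1)/(2a+2)}+\delta_N^2$, then $R(\hat f)+R^{\rm bag}(\hat f)\le C\lambda$.
2. If $f^\star\in\mathcal A_r$, $\lambda=1/n$ and $\gamma=A\log n$ with a fixed $A\ge16/r^2$, then
$$R^{\rm bag}(\hat f)\le C\big(n^{-2a/(2a+1)}+\delta_N^2\big).$$

If the measures are observed exactly, the same bounds hold with $\delta_N=0$.

### 3.3 Lower bounds

**Theorem 3.5.** Under Condition 3.2, for every $\eta>0$,

$$\mathfrak M_n(\mathcal B)\ge cn^{-(2\alpha+1)/(2\alpha+2)},\qquad \mathfrak M_n(\mathcal A_r)\ge cn^{-2\alpha/(2\alpha+1)-\eta}.$$

Moreover, $\mathfrak M^{\rm bag}_{n,N}\ge c/N$ for both classes and every nonconstant embedding.

## 4. Application to three embeddings

### 4.1 The Sinkhorn embedding

Fix $\epsilon>0$ and a reference measure $\mathcal U\in\mathcal P(\Omega)$. Let $\mathcal H=L^2(\mathcal U)$ and $x_\mu=g^\mu$, the centred dual potential on the side of $\mathcal U$ for entropic transport between $\mu$ and $\mathcal U$. The cost is $|z-y|^2/2$ and the regularization is $\epsilon$; see (B.1). Call $\mathcal U$ *nondegenerate* if it dominates a positive multiple of Lebesgue measure on some ball.

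**Theorem 4.1.** For every $\mathcal U$, Condition 3.1 holds with $\alpha=\infty$, and $\delta_N^2\le C/N$. If $\mathcal U$ is nondegenerate, then for $n$ large and all $N$,

$$c\Big(\frac{e^{c\ell_n}}n+\frac1N\Big)\le\mathfrak M^{\rm bag}_{n,N}(\mathcal B)\le C\Big(\frac{e^{C\ell_n}}n+\frac1N\Big),\qquad \mathfrak M^{\rm bag}_{n,N}(\mathcal A_r)\approx\frac1n+\frac1N .$$

Also $\mathfrak M_n(\mathcal B)\ge ce^{c\ell_n}/n$. The upper bound on $\mathcal B$ holds for every $\mathcal U$, and ridge regression with $\gamma=1$ attains it for both risks.

**Remark 4.2.** By Theorem 3.3, the eigenvalues decay faster than any power, for every $\mathcal L$. Condition 3.10 of Bachoc et al. (2023b) requires $\sigma_m\asymp m^{-b}$ with $b$ finite. It therefore never holds for this embedding, and Theorem 4.1 supplies the rate in place of their Corollary 4.2.

### 4.2 The mean embedding

Let $\kappa$ be a kernel on $\Omega$, with RKHS $\mathcal H$, and let $x_\mu=\int\kappa(\cdot,z)\,d\mu(z)$. We call this a *Sobolev embedding of order $s>d/2$* if $\mathcal H=H^s(\Omega)$ with an equivalent norm. Matérn kernels are examples.

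**Theorem 4.3.** A Sobolev embedding of order $s$ satisfies Conditions 3.1 and 3.2 with $\alpha=s/d-1/2$, and $\delta_N^2\le C/N$. Hence

$$\mathfrak M^{\rm bag}_{n,N}(\mathcal B)\approx n^{-\frac{2s}{2s+d}}+\frac1N,\qquad \mathfrak M^{\rm bag}_{n,N}(\mathcal A_r)\approx n^{-1+\frac d{2s}}+\frac1N .$$

For a Gaussian $\kappa$, Condition 3.1 holds with $\alpha=\infty$.

### 4.3 The sliced Wasserstein embedding

Let $\mathcal H=L^2(S^{d-1}\times[0,1])$ with the uniform probability measure, where $S^0=\{1\}$. Let $x_\mu(\theta,t)$ be the $t$-quantile of $\theta\cdot X$ for $X\sim\mu$. No regularity is imposed on $\mu$.

**Theorem 4.4.** Conditions 3.1 and 3.2 hold with $\alpha=1/\bar d$, and $\delta_N^2\le2N^{-1/2}$. For both classes,

$$\mathfrak M^{\rm bag}_{n,N}\ge cN^{-1/2},\qquad \mathfrak M_{n,N}\ge cN^{-1/2}(\log n)^{-2}.$$

Hence

$$\mathfrak M^{\rm bag}_{n,N}(\mathcal B)\approx n^{-\frac{\bar d+2}{2\bar d+2}}+N^{-1/2},\qquad \mathfrak M^{\rm bag}_{n,N}(\mathcal A_r)\approx n^{-\frac2{\bar d+2}}+N^{-1/2}.$$

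The same rates hold for $\mathfrak M_{n,N}$, up to the factor $(\log n)^2$.

**Remark 4.5.** On $\mathcal B$, the bag size needed to reach the one-stage rate is $n^{(\bar d+2)/(\bar d+1)+o(1)}$, which exceeds $n$. The sublinear bag sizes of Bachoc et al. (2023b) are thus impossible without an assumption such as their quantile regularity condition.

### 4.4 Comparison of the embeddings

For an embedding $E$, let $\mathcal K^E$ be $\mathcal K_1$ viewed as a space of functions on $\mathcal P(\Omega)$. Let $\mathcal A^E$ be the union over $r$ of the multiples of $\mathcal A_r$, so that $\mathcal K^E\subset\mathcal A^E$.

**Theorem 4.6.** Consider the Sinkhorn embedding with nondegenerate $\mathcal U$, a Sobolev embedding of any order, and the sliced Wasserstein embedding.

1. $\mathcal A^{\rm Sink}\subset\mathcal A^{\rm Sob}$.
2. For each of the five other ordered pairs $(E,E')$ of distinct embeddings, $\mathcal K^E\not\subset\mathcal A^{E'}$.
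3. $\mathcal K^{\rm Sink}\cap\mathcal K^{\rm Sob}=\{0\}$. Moreover, $\mathcal K^{\rm Sob}$ contains no nonzero affine function of $\mu$, and no nonzero element of the Sobolev space $\mathcal K_\gamma$ for any $\gamma\ne1$.

Item 3 shows that well-specification is fragile, since any change of bandwidth destroys it. Item 1 and Theorem 3.4 show that mean embedding regression nevertheless learns every Sinkhorn-analytic function. Its rate in $n$ is arbitrarily close to $1/n$ when $s$ is large.

## 5. Conclusion

The worst-case difficulty of distribution regression is governed by the widths of the embedded set of measures. We computed the resulting rates for the three standard embeddings.

Two gaps remain. We do not identify the factors $n^{o(1)}$, except for the order of their logarithm in the well-specified Sinkhorn case. For the Sinkhorn and mean embeddings, the term $1/N$ is shown to be sharp only for $R^{\rm bag}$; for $R$ it is an upper bound.

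## Appendix A. Proofs for Section 3

### A.1 The Gaussian feature map

The space $\mathcal K_\gamma$ has the feature map

$$\Phi_\gamma(x)=e^{-\gamma\langle x,x\rangle}\bigoplus_{k\ge0}\sqrt{(2\gamma)^k/k!}\;x^{\otimes k}$$

(see Steinwart et al., 2006). The following facts can be read from this formula. The norm $\|\cdot\|_\gamma$ is also translation invariant.

* **(G1)** We have $\|\Phi_\gamma(x)-\Phi_\gamma(x')\|^2=2-2K_\gamma(x,x')\le2\gamma\|x-x'\|^2$. With $\langle\cdot,\cdot\rangle$ extended bilinearly, $\Phi_\gamma$ is entire and $\|\Phi_\gamma(x+iy)\|=e^{2\gamma\|y\|^2}$. In particular $e^{-2}\mathcal B\subset\mathcal A_r$.
* **(G2)** If $P$ is a polynomial in finitely many orthonormal coordinates, then $\|e^{-\gamma\|\cdot\|^2}P\|_\gamma^2=\mathbb E|P(\xi)|^2$. Here $\xi$ has independent circular complex Gaussian coordinates with $\mathbb E|\xi_i|^2=1/(2\gamma)$.
* **(G3)** We have $\|e^{-\|\cdot\|^2}\prod_{j\le k}\langle u_j,\cdot\rangle\|_1\le\sqrt{k!}\prod_j\|u_j\|$.

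### A.2 Widths of the feature map

**Lemma A.1.** Let $V_j$ be finite-dimensional subspaces of a complex Banach space. Let $q_j\to\infty$ be positive integers, and let $R>1$.

(a) Let $F$ be a Banach-valued holomorphic map, bounded by $B$ on the ball $B(x_0,r)$. For $w_j\in V_j$, let $F_l(w)$ be the coefficient of $\zeta^l$ in $F(x_0+\sum_j\zeta^{q_j}w_j)$. Then $F_l$ is a polynomial, homogeneous of degree $l$ when the coordinates of $w_j$ are given degree $q_j$. If $\sum_jR^{q_j}\|w_j\|<r$, then

$$\Big\|F\Big(x_0+\sum_jw_j\Big)-\sum_{l\le L}F_l(w)\Big\|\le\frac{BR^{-L}}{R-1}.$$

(b) Let $\mathcal S$ consist of points $x_*+\sum_jx_j$, with $x_*$ fixed, $x_j\in V_j$ and $\sum_jR^{q_j}\sup_{\mathcal S}\|x_j\|<\infty$. Let $F$ be holomorphic and bounded by $B$ on the $r$-neighbourhood of $\mathcal S$. Then $d_m(F(\mathcal S))\le BR^{-L}/(R-1)$ whenever, for some $t\in(0,1)$,

$$m\ge C\,t^{-L}\prod_j(1-t^{q_j})^{-\dim V_j}.$$

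The constant $C$ does not depend on $F$, $L$ or $t$.

*Proof.* (a) Let $T_k$ be the multilinear Taylor coefficients of $F$ at $x_0$. Then $F_l$ is the finite sum of the terms $T_k(w_{j_1},\dots,w_{j_k})$ with $q_{j_1}+\dots+q_{j_k}=l$. Cauchy's estimate on $|\zeta|=R$ gives $\|F_l(w)\|\le BR^{-l}$. Sum over $l>L$.

(b) The set $\mathcal S$ is totally bounded for the norm $\sum_jR^{q_j}\|x_j\|$ on its coefficient sequences. Cover it by finitely many balls of radius $r$ centred in $\mathcal S$, and apply (a) to each. The polynomial $\sum_{l\le L}F_l$ takes its values in the span of its coefficients. It has at most $t^{-L}\prod_j(1-t^{q_j})^{-\dim V_j}$ of them, because the product is the generating function of the monomials by weighted degree. Passing to real dimensions costs a factor $2$. ∎

Under Condition 3.1, choose nearly optimal subspaces of dimensions $2^j$ and orthogonalize them successively. This gives mutually orthogonal spaces $V_j$, $j\ge1$, with $\dim V_j\le2^j$. Every $x\in\mathcal E$ is then a sum $\sum_jx_j$ with $x_j\in V_j$, and

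$$\sum_j2^{aj}\sup_{x\in\mathcal E}\|x_j\|<\infty\qquad\text{for all }a<\alpha.\tag{A.1}$$

Put $W_m=d_m(\Phi_\gamma(\mathcal E))$.

**Lemma A.2.** Under Condition 3.1, for $a<\alpha$ and $\eta>0$, we have $W_m\le Ce^{\eta\gamma}m^{-a}$ for all $m\ge1$ and $\gamma>0$.

*Proof.* Take $a<a'<\alpha$. Apply Lemma A.1(b) with $q_j=j$, $R=2^{a'}$, $t=2^{-a'/a}$ and $2r^2=\eta$. The product converges since $t<1/2$, and $B=e^{\eta\gamma}$ by (G1). ∎

### A.3 An oracle inequality

**Lemma A.3.** Let $n\lambda\ge1$, $g\in\mathcal K_\gamma$ and $m\ge1$. Put

$$\Delta=\mathbb E\big(f^\star(\mu)-g(\mu^N)\big)^2+\lambda\|g\|_\gamma^2+\frac mn+\frac{W_m^2}{n\lambda}.$$

Then $R^{\rm bag}(\hat f)\le4\Delta$ and $R(\hat f)\le(8+4\gamma\delta_N^2/\lambda)\Delta$.

*Proof.* Take $n+1$ independent observations and condition on their measures and bags. Let $G$ be the Gram matrix of the bags. Put $H=G(G+n\lambda I)^{-1}$, $F_i=f^\star(\mu_i)$ and $\varepsilon_i=Y_i-F_i$. Since $G_{ii}=1$, concavity gives $H_{ii}\le1/(1+n\lambda)\le1/2$.

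Let $\hat f^{(-i)}$ be trained without observation $i$. The leave-one-out identity reads

$$\hat f^{(-i)}(\mu_i^N)-F_i=\frac{(HF-F)_i+\sum_{j\ne i}H_{ij}\varepsilon_j}{1-H_{ii}}.$$

The $\varepsilon_j$ are conditionally independent and centred, with variance at most $1$. By exchangeability and $0\preceq H\preceq I$,

$$(n+1)R^{\rm bag}(\hat f)\le4\,\mathbb E\big[F^\top(I-H)F+\operatorname{tr}H\big].$$

The quadratic form is the minimum of the ridge objective with responses $F_i$. Hence

$$F^\top(I-H)F\le\sum_i\big(F_i-g(\mu_i^N)\big)^2+n\lambda\|g\|_\gamma^2 .$$

The eigenvalues of $G$ after the $m$th sum to at most $(n+1)W_m^2$. So $\operatorname{tr}H\le m+(n+1)W_m^2/(n\lambda)$, which proves the first claim.

With $H$ built from $n$ observations, $n\lambda\|\hat f\|_\gamma^2=Y^\top H(I-H)Y$. The same bounds give $\lambda\mathbb E\|\hat f\|_\gamma^2\le\Delta$. By (G1),

$$\mathbb E\big(\hat f(\mu)-\hat f(\mu^N)\big)^2\le2\gamma\delta_N^2\Delta/\lambda,$$

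and the second claim follows. ∎

### A.4 Approximation of analytic functions

**Lemma A.4.** Assume Condition 3.1, and fix $0<a<\alpha$ and $\eta>0$. For every $f\in\mathcal A_r$ and all $\gamma\ge L\ge1$, with $L$ an integer, there is $g\in\mathcal K_\gamma$ such that

$$\sup_{\mathcal E}|f-g|\le C\big(e^{\eta\gamma}2^{-aL}+e^{-\gamma r^2/32}\big),\qquad \|g\|_\gamma\le Ce^{\eta\gamma}2^{(1/2+\eta)L}.$$

*Proof.* Fix $0<\rho\le r/4$ with $\rho^2\le\eta/2$. By (A.1), we can choose $j_0$ so that

$$\sum_{j>j_0}2^{aj}\sup_{\mathcal E}\|x_j\|<\rho,\qquad\sum_{j>j_0}2^{-2\eta j}\le\rho^2 .$$

Let $Z=V_1\oplus\dots\oplus V_{j_0}$ and $D=\dim Z$. Write $x=z+w$ with $z\in Z$ and $w\perp Z$. Let $\mathcal D$ be the set of $u=y+iv\in Z_{\mathbb C}$ such that $\|v\|<r/4$ and $y$ is at distance less than $r/4$ from the projection of $\mathcal E$ on $Z$.

*The variable $w$.* For $u\in\mathcal D$, the function $G(w)=e^{\gamma\langle w,w\rangle}f(u+w)$ is holomorphic on $\|w\|<\rho$ and bounded there by $B=e^{\eta\gamma/2}$. Let $G_l$ be its components from Lemma A.1(a), with $q_j=j$. Put

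$$h_u(w)=e^{-\gamma\|w\|^2}\sum_{l\le L}G_l(w).$$

For $z+w\in\mathcal E$, that lemma gives $|h_u(w)-f(u+w)|\le CB2^{-aL}$.

We now bound the norm of $h_u$. The blocks are orthogonal, so Cauchy's estimate on $|\zeta|=1$ gives $|G_l|\le B$ on $\|w\|<\rho$. The ordinary degree of $G_l$ is at most $l$. The maximum principle on complex lines then yields

$$|G_l(w)|\le B\max(1,\|w\|/\rho)^l .$$

Let $\xi$ be as in (G2) on the blocks $j_0<j\le L$. Put $\vartheta=2^{1/2+\eta}$ and $\xi'=\sum_j\vartheta^{-j}\xi_j$. By homogeneity, $G_l(\xi)=\vartheta^lG_l(\xi')$.

The variable $\|\xi'\|^2$ is a positive combination of standard exponential variables, with total weight at most $\rho^2/(2\gamma)$. By convexity, for $l\le L\le\gamma$,

$$\mathbb E\|\xi'\|^{2l}\le l!\,(\rho^2/2\gamma)^l\le\rho^{2l}.$$

Hence $\mathbb E|G_l(\xi)|^2\le2B^2\vartheta^{2l}$. By (G2), $\|h_u\|_\gamma\le CB\vartheta^L$ in the complexified RKHS on $Z^\perp$.

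*The variable $z$.* Let $\varphi(y)=(\gamma/\pi)^{D/2}e^{-\gamma\|y\|^2}$, and define

$$g(z+w)=\operatorname{Re}\int_{\mathcal D}\varphi(z-y)\,\varphi(v)\,h_{y+iv}(w)\,dy\,dv .$$

The kernel $K_\gamma$ is a product of kernels on $Z$ and $Z^\perp$. Therefore $\|g\|_\gamma\le C\gamma^{D/2}B\vartheta^L$, which gives the norm bound.

Let $z+w\in\mathcal E$. Replacing $h_u(w)$ by $f(u+w)$ changes the integral by at most $CB2^{-aL}$. The ball $\|u-z\|<r/4$ lies in $\mathcal D$, and the Gaussian weight is radial around $z$. By the mean value property, the integral over this ball is $(1-p)f(z+w)$, where $p$ is the Gaussian mass outside the ball. The rest of the integral is at most $p$ in modulus. Finally, $p\le2^De^{-\gamma r^2/32}$ by Chernoff's bound. ∎

### A.5 Proofs of Theorems 3.3 and 3.4

*Theorem 3.3.* With $\gamma=1$, we have $m\sigma_{2m}\le\sum_{j>m}\sigma_j\le W_m^2$. Lemma A.2 gives the upper bound.

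For the lower bound, take $k=1$ in Condition 3.2 and let $\mathcal L$ be uniform on the $m$ points. By (G3), the functions

$$f_v(x)=\langle v,A_1x\rangle e^{-\|x\|^2},\qquad v\in\mathbb R^m,\tag{A.2}$$

satisfy $\|f_v\|_1\le|v|$. They also satisfy $\|f_v\|^2_{L^2(\mathcal L)}\ge c\rho^2|v|^2/m$. The min–max principle gives $\sigma_m\ge c\rho^2/m$. ∎

*Theorem 3.4.* For item 1, take $g=f^\star$ and $m=\lceil n^{1/(2a+2)}\rceil$ in Lemma A.3. By (G1) and Lemma A.2, $\Delta\le C\lambda$.

For item 2, the Schwarz lemma shows that $f^\star$ is $(2/r)$-Lipschitz on $\mathcal E$. Take $a<a'<\alpha$, $L=\lceil(\log_2n)/(2a'+1)\rceil\le\gamma$ and $m=2^L$. Let $g$ be given by Lemma A.4 with exponent $a'$. Since $e^{-\gamma r^2/16}\le1/n$, Lemmas A.2 and A.4 give

$$\Delta\le C\delta_N^2+Cn^{2(A+1)\eta}\big(m^{-2a'}+m/n\big).$$

Choose $\eta$ small and apply Lemma A.3. ∎

### A.6 Proof of Theorem 3.5

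We use the two-point inequality. Suppose a Hilbert-valued target equals $\pm v$ under two laws $P_\pm$. Then the average squared error of any estimator is at least

$$\|v\|^2\big(1-\mathrm{TV}(P_+,P_-)\big).\tag{A.3}$$

All our lower bounds for $\mathcal B$ carry over to $\mathcal A_r$, by multiplying the test functions by $e^{-2}$.

**Lemma A.5.** Let $\mathcal F$ be $\mathcal B$ or $\mathcal A_r$. Fix $M$ measures and $\tau\le1/2$. Suppose that, for a fraction at least $15/16$ of the $\omega\in\{\pm1\}^M$, some $f\in\mathcal F$ takes the values $\tau\omega_i$ at these measures. Then

$$\mathfrak M_n(\mathcal F)\ge\tfrac14\min\big(\tau^2,M/(8n)\big).$$

*Proof.* This is Assouad's argument. By scaling, assume $\tau^2\le M/(8n)$. Let $\mathcal L$ be uniform on the $M$ measures, and let $Y\in\{\pm1\}$ have mean $\tau\omega_i$ at the $i$th one.

Two sign vectors differing in one coordinate give laws at Kullback–Leibler divergence at most $4n\tau^2/M\le1/2$. Their total variation distance is thus at most $1/2$. By (A.3), the risk averaged over all $\omega$ is at least $\tau^2/2$.

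We may clip the estimator to $[-\tau,\tau]$, so that its risk is always at most $4\tau^2$. The exceptional $\omega$ then contribute at most $\tau^2/4$. ∎

*The class $\mathcal B$.* The functions (A.2) realize all signs on $m$ points, with $\tau=cm^{-\alpha-1/2}$. Take $m\asymp n^{1/(2\alpha+2)}$ in Lemma A.5.

*The class $\mathcal A_r$.* Fix $k$. For $\omega\in\{\pm1\}^{m^k}$, put

$$P_\omega(v_1,\dots,v_k)=\sum_{\mathbf i}\omega_{\mathbf i}\prod_l v_{l,i_l}.$$

Apply Hoeffding's inequality on a product of $1/(2k)$-nets of the unit sphere, which has at most $(1+4k)^{km}$ points. For a fraction at least $15/16$ of the signs, this gives the Kahane–Salem–Zygmund bound

$$|P_\omega(v_1,\dots,v_k)|\le C_k\sqrt m\prod_l|v_l|.$$

It extends to complex vectors by multilinearity, with a larger $C_k$.

For these signs, $cm^{-1/2}P_\omega(A_1x,\dots,A_kx)$ belongs to $\mathcal A_r$. Its value at $x_{\mathbf i}$ is $cm^{-1/2}\rho^k\omega_{\mathbf i}$. So Lemma A.5 applies with $M=m^k$ and $\tau=cM^{-\beta}$, where $\beta=\alpha+1/(2k)$. Taking $M\asymp n^{1/(2\beta+1)}$ gives the bound $cn^{-2\beta/(2\beta+1)}$. Choose $k$ large.

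*The term $1/N$.* Take $x_\mu\ne x_{\mu'}$. Consider the mixtures $\cos^2\phi\,\mu+\sin^2\phi\,\mu'$, and split $[0,\pi/2]$ into $\lceil2\sqrt N\rceil$ equal steps.

By the triangle inequality, some consecutive pair has $\Phi_1$-images at distance at least $c/\sqrt N$. Some $f^\star\in\mathcal B$ therefore separates this pair by that amount. The two bag laws have Hellinger affinity at least $\cos^N(\pi/(4\sqrt N))>2/3$, so $1-\mathrm{TV}\ge2/9$. Let $\mathcal L$ be uniform on the pair and apply (A.3) to the test bag. ∎

## Appendix B. Proofs for the Sinkhorn embedding

Let $\Pi$ subtract the $\mathcal U$-mean. For continuous $g$, put

$$p_g(z,y)=\frac{e^{(g(y)-|z-y|^2/2)/\epsilon}}{\int e^{(g(y')-|z-y'|^2/2)/\epsilon}\,d\mathcal U(y')}.$$

The Schrödinger system has a solution, unique up to an additive constant (see Carlier and Laborde, 2020). In this notation, $g^\mu$ is the unique real, continuous, centred $g$ such that

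$$\int p_g(z,y)\,d\mu(z)=1\qquad\text{for all }y\in\Omega.\tag{B.1}$$

### B.1 Two structural lemmas

Put $M_\nu(y)=\int e^{z\cdot y/\epsilon}d\nu(z)$ and $\Psi(M)=\Pi(|y|^2/2-\epsilon\log M)$.

**Lemma B.1.** $\mathcal E=\{\Psi(M_\nu):\nu\in\mathcal P(\Omega)\}$. The point $\Psi(M_\nu)$ is the embedding of the measure

$$d\mu(z)=\Big(\int e^{z\cdot y/\epsilon}M_\nu(y)^{-1}d\mathcal U(y)\Big)d\nu(z).$$

*Proof.* Solving (B.1) for the factor $e^{g(y)/\epsilon}$ shows that $g^\mu=\Psi(M_\nu)$, where $\nu$ is a reweighting of $\mu$. Conversely, the displayed $\mu$ is a probability measure, and substitution shows that it satisfies (B.1) with $g=\Psi(M_\nu)$. ∎

**Lemma B.2.** For every Sobolev embedding, the map $x_\mu^{\rm Sob}\mapsto g^\mu$ has a bounded holomorphic extension to a complex neighbourhood of $\mathcal E^{\rm Sob}$.

*Proof.* We use a complex version of the argument of Carlier and Laborde (2020). Let $C_0$ be the space of centred continuous complex functions on $\Omega$.

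For $g\in C_0$ with $\|\operatorname{Im}g\|_\infty<\epsilon$, the denominator of $p_g$ is smooth in $z$ and does not vanish. Hence

$$S(g,\xi)=\Pi\big(y\mapsto\langle\xi,p_g(\cdot,y)\rangle_{\mathcal H^{\rm Sob}}\big)$$

is a holomorphic map with values in $C_0$. The left side of (B.1) always has $\mathcal U$-mean one, so (B.1) is equivalent to $S(g,x_\mu^{\rm Sob})=0$.

At a solution, $\partial_gS=\epsilon^{-1}(I-P)$. Here $P$ is the Markov operator with symmetric density $\int p_g(z,y)p_g(z,y')\,d\mu(z)$ with respect to $\mathcal U$. This density is bounded below, so $P$ strictly contracts oscillations. Thus $I-P$ is invertible on $C_0$.

The implicit function theorem gives a holomorphic solution on a ball around each $x^{\rm Sob}_\mu$. By local uniqueness it is real at real points, and so it equals $g^{\mu'}$ at $x_{\mu'}^{\rm Sob}$.

If two such balls meet, their intersection contains a point of the segment between their centres. That point lies in the convex set $\mathcal E^{\rm Sob}$, so the two solutions agree there. They then agree on the whole intersection, by local uniqueness and the identity theorem. Compactness of $\mathcal E^{\rm Sob}$ finishes the proof. ∎

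In particular, this map is Lipschitz on $\mathcal E^{\rm Sob}$. So $\delta_N^2\le C/N$ follows from the same bound for mean embeddings in Appendix C. It also follows from Lemma 4.1 of Bachoc et al. (2023b).

### B.2 Upper bounds in Theorem 4.1

Expand $M_\nu$ in its Taylor series in $y$. The term of degree $j\ge1$ lies in a space $V_j$ of dimension at most $(j+1)^{d-1}$, and its supremum norm on $\Omega$ is at most $\epsilon^{-j}/j!$.

We apply Lemma A.1(b) to $\mathcal S=\{M_\nu\}$, with

$$q_j=\lceil j\log(j+1)\rceil,\qquad R=e^{1/2},\qquad r=e^{-1/\epsilon}/2 .$$

Since $M_\nu\ge e^{-1/\epsilon}$, both $F=\Psi$ and $F=\Phi_1\circ\Psi$ are holomorphic and bounded on the $r$-neighbourhood of $\mathcal S$.

For $k\ge2$, take $t=e^{-1/(k\log k)}$ and $L=\lfloor k^{d+1}\log k\rfloor$. By concavity of the logarithm,

$$\frac{q_j}{k\log k}\ge\min\big(j/k,(j/k)^2\big).$$

The function $\psi(u)=-\log(1-e^{-\min(u,u^2)})$ is decreasing, and $(2+u)^{d-1}\psi(u)$ is integrable on $(0,\infty)$. Hence

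$$\log\Big(t^{-L}\prod_j(1-t^{q_j})^{-\dim V_j}\Big)\le k^d+\sum_j(j+1)^{d-1}\psi(j/k)\le Ck^d .$$

Both $d_m(\mathcal E)^2$ and $W_m^2$ are therefore at most $C\exp(-k^{d+1}\log k)$ once $m\ge e^{Ck^d}$. This proves Condition 3.1 with $\alpha=\infty$. Theorem 3.4 then gives the upper bound on $\mathcal A_r$.

Now take $k=\lceil C\ell_n^{1/d}\rceil$. Then $W_m^2\le C/n$ for some $m\le e^{C\ell_n}$. Lemma A.3 with $g=f^\star$ and $\lambda=m/n+1/N$ gives the upper bound on $\mathcal B$ for both risks. ∎

### B.3 Lower bounds in Theorem 4.1

Let $k\ge2$ and $\Gamma=\{0,\dots,k-1\}^d/(k\sqrt d)\subset\Omega$. Write $|\chi|$ for the total variation norm of a signed measure $\chi$ on $\Gamma$.

*Step 1: quantitative injectivity.* We claim that

$$|\chi|\le e^{Ck\log k}\|M_\chi\|_{L^2(\mathcal U)}.\tag{B.2}$$

The function $M_\chi$ is a polynomial of degree less than $k$ in each variable $e^{y_i/(\epsilon k\sqrt d)}$. Its coefficients are the masses of $\chi$.

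Let $\mathcal U$ dominate a multiple of Lebesgue measure on the cube $y^*+[0,\eta]^d$. Fix $y\in y^*+[0,\eta/k]^d$. At the points $y+\eta\mathbf j/k$, with $\mathbf j\in\{0,\dots,k-1\}^d$, those variables form a product grid. Its nodes are bounded and $c/k^2$-separated in each coordinate. Lagrange interpolation gives

$$|\chi|\le(Ck^2)^{dk}\sum_{\mathbf j}|M_\chi(y+\eta\mathbf j/k)|.$$

Integrating over $y$ proves (B.2).

*Step 2: a cube inside $\mathcal E$.* Let $\nu$ be uniform on $\Gamma$, and let $x_0=\Psi(M_\nu)$. For $\chi$ of total mass zero, put $D\chi=-\epsilon\Pi(M_\chi/M_\nu)$. Then $D\chi=-\epsilon M_{\chi-t\nu}/M_\nu$ for some real $t$, and $|\chi-t\nu|\ge|\chi|/2$. By (B.2) and Taylor's formula,

$$\|D\chi\|\ge e^{-Ck\log k}|\chi|,\qquad\|\Psi(M_{\nu+\chi})-x_0-D\chi\|\le C|\chi|^2,$$

the second bound holding whenever $\nu+\chi\ge0$.

Let $J=\lfloor k^d/2\rfloor$. Let $\chi_1,\dots,\chi_J$ be differences of Dirac masses on disjoint pairs of points of $\Gamma$. By the first bound, there are vectors $v_j$ with $\langle v_j,D\chi_i\rangle=\mathbf 1\{i=j\}$ and $\|v_j\|\le e^{Ck\log k}$.

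Take $h=e^{-C'k\log k}$ with $C'$ large. For $\omega\in\{\pm1\}^J$, put

$$x_\omega=\Psi\big(M_{\nu+h\sum_j\omega_j\chi_j}\big)\in\mathcal E,\qquad u_j(x)=\langle v_j,x-x_0\rangle/h .$$

The second bound gives $|u_j(x_\omega)-\omega_j|\le1/(4J)$.

*Step 3: interpolation on the cube.* Let $P_{\omega'}(x)=\prod_j\big(1+\omega'_ju_j(x)\big)/2$. Each row of the matrix $(P_{\omega'}(x_\omega))_{\omega,\omega'}$ is a tensor product of $J$ vectors in $\mathbb R^2$. Its $\ell^1$-distance from the corresponding row of the identity is at most $(1+1/(4J))^J-1<1/2$. The inverse matrix therefore has norm at most $2$ on $\ell^\infty$.

By (G3), each function $e^{-\|x-x_0\|^2}P_{\omega'}(x)$ has norm at most $\sqrt{J!}\,e^{CJk\log k}$. Consequently, any signs on the $2^J$ points $x_\omega$ are interpolated by an element of $\mathcal K_1$ of norm at most $\exp(Ck^{d+1}\log k)$.

For $k=\lfloor c\ell_n^{1/d}\rfloor$, this norm is at most $n^{1/4}$. Lemma A.5 with $\tau=n^{-1/4}$ gives

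$$\mathfrak M_n\ge c2^J/n\ge ce^{c\ell_n}/n .$$

The term $1/N$ comes from Theorem 3.5. ∎

## Appendix C. Proof of Theorem 4.3

Independence within a bag gives $\delta_N^2\le\sup_z\kappa(z,z)/N$.

*Condition 3.1.* Fix a bounded extension operator from $H^s(\Omega)$ to the space $H^s$ of a torus containing $\Omega$. Let $V\subset\mathcal H$ be spanned by the representers of the Fourier coefficients of frequency at most $M$. Then $\dim V\le CM^d$.

For $\phi\perp V$, Cauchy–Schwarz gives $\|\phi\|_\infty\le CM^{d/2-s}\|\phi\|$. Since $\langle x_\mu,\phi\rangle=\int\phi\,d\mu$, we obtain $\operatorname{dist}(x_\mu,V)\le CM^{d/2-s}$. This uses only the continuous inclusion $\mathcal H\subset H^s(\Omega)$, which holds for every $s$ when $\kappa$ is Gaussian.

*Condition 3.2.* Take $km$ disjointly supported translates $\phi_{l,j}$ of a smooth bump of width $h=c(km)^{-1/d}$, with value $1$ at their centres $z_{l,j}\in\Omega$. Then

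$$\Big\|\sum_jv_j\phi_{l,j}\Big\|\le Ch^{d/2-s}|v|.$$

This follows by scaling for integer $s$, and by interpolation otherwise. So $A_lx=(ch^{s-d/2}\langle x,\phi_{l,j}\rangle)_{j\le m}$ is a contraction. The measures $\mu_{\mathbf i}=k^{-1}\sum_l\delta_{z_{l,i_l}}$ satisfy the condition with $\rho=ch^{s-d/2}/k$.

The rates follow from Theorems 3.4 and 3.5. ∎

## Appendix D. Proof of Theorem 4.4

### D.1 Condition 3.1

The function $x=x_\mu$ is bounded by $1$, nondecreasing in $t$, and $1$-Lipschitz in $\theta$.

Intersecting the sphere with dyadic cubes gives nested partitions. The $i$th has at most $C2^{i(d-1)}$ cells, of diameter at most $C2^{-i}$. Let $D_i$, $i\ge0$, be the martingale difference projections of these partitions. Let $\Delta_j$, $j\ge0$, be those of the dyadic partitions of $[0,1]$.

The Lipschitz property gives $\|D_ix\|_\infty\le C2^{-i}$. Monotonicity gives $\|\Delta_jx\|_{L^1}\le C2^{-j}$. These projections commute and have norm at most $2$ on $L^1$ and on $L^\infty$. Therefore

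$$\|D_i\Delta_jx\|_{L^2}^2\le\|D_i\Delta_jx\|_\infty\|D_i\Delta_jx\|_{L^1}\le C2^{-i-\max(i,j)}.$$

Keep the blocks with $i+\max(i,j)\le2L$. The discarded blocks have total squared norm at most $CL2^{-2L}$. The retained blocks have total dimension at most

$$C\sum_{i\le L}2^{i(d-1)}2^{2L-i}\le CL2^{\bar dL}.$$

This proves Condition 3.1 with $\alpha=1/\bar d$.

### D.2 Condition 3.2

We first construct measures $\nu_1,\dots,\nu_m$ and a contraction $A$ with $Ax_{\nu_j}=\rho e_j$ and $\rho\ge cm^{-1/\bar d}$. The map $A$ will use only directions with $\theta_1\ge d^{-1/2}$, and it will annihilate functions of $\theta$ alone.

*The case $d=1$.* Take $\nu_j=p_j\delta_0+(1-p_j)\delta_1$ with $p_j=(j-1/2)/m$. Let $A$ record the coefficients against the normalized Haar functions of the intervals $((j-1)/m,j/m]$. With the appropriate sign, $\rho=1/(2\sqrt m)$.

*The case $d\ge2$.* It suffices to treat $m=M^d$. Use the indices $(\xi,\tau)\in\{M,\dots,2M-1\}^{d-1}\times\{M,\dots,2M-1\}$. Put $P=6d\tau$ and $h=1/(14dM)$. Let $\nu_{\xi,\tau}$ be uniform on the $2P$ points

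$$h\,(j,\pm\xi)\in\Omega,\qquad j=1,\dots,P.$$

For $u\in[0,1]^{d-1}$, let $\theta(u)=(1,u)/\sqrt{1+|u|^2}$. For $x\in\mathcal H$, put $\tilde x(u,t)=\sqrt{1+|u|^2}\,x(\theta(u),t)$. The map $x\mapsto\tilde x$ is bounded into $L^2([0,1]^d)$. When $x=x_{\nu_{\xi,\tau}}$, the function $\tilde x(u,\cdot)$ is the quantile function of the values $h(j\pm u\cdot\xi)$.

Write $u\cdot\xi=i_0+v$, with $i_0$ an integer and $|v|\le1/2$. Then $0\le i_0\le P/3$. After division by $h$, the values form two progressions, $(j+i_0)+v$ and $(j-i_0)-v$.

Let $i$ be an integer with $P/3<i\le2P/3$. Both $i+v$ and $i-v$ occur. The number of values with a smaller integer label is

$$(i-1-i_0)+(i-1+i_0)=2(i-1).$$

So the order statistics of ranks $2i-1$ and $2i$ are $i-|v|$ and $i+|v|$. For almost every $t\in(1/3,2/3)$, this gives

$$\tilde x(u,t)=h\Big(\lceil Pt\rceil-\operatorname{sgn}(\sin2\pi Pt)\,\operatorname{dist}(u\cdot\xi,\mathbb Z)\Big).\tag{D.1}$$

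We test (D.1) against the orthogonal family

$$\psi_{\xi',\tau'}(u,t)=\cos(2\pi\xi'\cdot u)\,\sin(12\pi d\tau't)\,\mathbf 1_{(1/3,2/3)}(t).$$

The term $\lceil Pt\rceil$ contributes nothing, since it does not depend on $u$. Apart from a constant, the triangular wave $\operatorname{dist}(u\cdot\xi,\mathbb Z)$ contains only odd multiples of the frequency $\xi$. The square wave contains only odd multiples of $P$. Multiples of order at least $3$ fall outside the index range. Hence

$$\iint\tilde x\,\psi_{\xi',\tau'}=\frac{2h}{3\pi^3}\,\mathbf 1\{(\xi',\tau')=(\xi,\tau)\}.$$

By Bessel's inequality, a constant multiple of these coefficients defines a contraction $A$. It has the required properties, with $\rho=ch\asymp m^{-1/d}$.

*Superposition.* Let $\beta=2\sqrt d$, and define maps of $\Omega$ into itself by

$$S_l(z)=\frac{z+\beta le_1}{\beta(k+1)},\qquad l=1,\dots,k.$$

Put $\mu_{\mathbf i}=k^{-1}\sum_l(S_l)_\#\nu_{i_l}$. If $\theta_1\ge d^{-1/2}$, the $k$ components project onto intervals that are arranged in increasing order. So for $0<t<1$,

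$$x_{\mu_{\mathbf i}}\Big(\theta,\frac{l-1+t}k\Big)=\frac{x_{\nu_{i_l}}(\theta,t)+\beta l\theta_1}{\beta(k+1)}.$$

Let $A_l$ apply $A$ to the function $(\theta,t)\mapsto k^{-1/2}x(\theta,(l-1+t)/k)$. This is a contraction, and

$$A_lx_{\mu_{\mathbf i}}=\frac{\rho}{\beta\sqrt k\,(k+1)}\,e_{i_l}.$$

### D.3 The bag size

*Upper bound.* On $[-1,1]$, the squared $2$-Wasserstein distance is at most twice the $L^1$ distance between distribution functions. An empirical distribution function has pointwise standard deviation at most $1/(2\sqrt N)$. Hence $\delta_N^2\le2/\sqrt N$.

*Lower bound for $R^{\rm bag}$.* Let $\mu_p=(1-p)\delta_0+p\delta_{e_1}$. The increments of $p\mapsto x_{\mu_p}$ over disjoint intervals have disjoint supports, and

$$\|x_{\mu_p}-x_{\mu_{p'}}\|^2=|p-p'|/d .$$

A bag from $\mu_p$ is equivalent to a binomial count. Its probability vector $B_p$ is a polynomial in $p$, and for complex $\zeta$,

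$$\sum_i\frac{|B_{p+\zeta}(i)|^2}{B_p(i)}=\Big(1+\frac{|\zeta|^2}{p(1-p)}\Big)^N.\tag{D.2}$$

For $p=1/2$ and $p'=1/2+1/(4\sqrt N)$, this gives total variation distance less than $1/2$. Some $f^\star\in\mathcal B$ separates these two measures by $cN^{-1/4}$. By (A.3), $\mathfrak M^{\rm bag}_{n,N}\ge cN^{-1/2}$.

*Lower bound for $R$.* We use a finite-difference form of the moment matching method (see Wu and Yang, 2016). Put

$$k=\lceil\log n\rceil+2,\qquad h=\frac1{4k\sqrt N},\qquad p_j=\frac12+jh,\qquad x_j=x_{\mu_{p_j}}.$$

Let $\mathcal L$ give mass $2^{-k}\binom kj$ to $\mu_{p_j}$, for $0\le j\le k$. Let $\tau=c\sqrt{h/k}$.

The increments $x_j-x_{j-1}$, $0\le j\le k$, are orthogonal with squared norm $h/d$. We can therefore choose $u$ in their span so that

$$f(x)=\langle u,x-x_{-1}\rangle\,e^{-\|x-x_{-1}\|^2}$$

satisfies $f(x_j)=(-1)^j\tau$ for $0\le j\le k$, with $\|u\|^2\le(k+1)(2e\tau)^2d/h$. For small $c$, (G3) gives $f\in\mathcal B$.

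Let $Y\in\{\pm1\}$ have conditional mean $f$ under one hypothesis and $-f$ under the other. The two laws of one observation are at total variation distance

$$\tau2^{-k}\Big\|\sum_j(-1)^j\binom kjB_{p_j}\Big\|_{\ell^1}\le2^{-k}h^k\sup_{1/2\le p\le3/4}\|\partial_p^kB_p\|_{\ell^1}.$$

By (D.2) and Cauchy–Schwarz, $\|B_{p+\zeta}\|_{\ell^1}\le e^3$ when $|\zeta|=N^{-1/2}$. Cauchy's estimate then bounds the supremum by $e^3k!\,N^{k/2}$. The distance is thus at most $e^38^{-k}\le1/(2n)$.

For $n$ observations it is at most $1/2$. Applying (A.3) in $L^2(\mathcal L)$ gives

$$\mathfrak M_{n,N}\ge\tau^2/2\ge cN^{-1/2}(\log n)^{-2}.$$

Theorems 3.4 and 3.5 complete the proof. ∎

## Appendix E. Proof of Theorem 4.6

*Item 1.* Compose with the extension of Lemma B.2, shrinking the neighbourhood if necessary.

*Item 2.* Let $u$ be a continuous linear functional of $x^E_\mu$. Both $ue^{-\|x\|^2}$ and $e^{-\|x\|^2}$ belong to $\mathcal K^E$. By compactness, $\mathcal A^{E'}$ is closed under division by positive members. It therefore suffices to find such a $u$ outside $\mathcal A^{E'}$.

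*(i) $E$ is sliced Wasserstein.* Let $u(x)=\int_{\theta_1>0}\int_0^{1/2}x\,dt\,d\theta$. Along the measures $\mu_p$ of Appendix D.3, it equals $c(p-1/2)_+$. Members of $\mathcal A^{\rm Sob}\supset\mathcal A^{\rm Sink}$ are real-analytic in $p$, so $u$ lies in neither class.

*(ii) $E$ is Sobolev.* The sliced and Sinkhorn embeddings of $\delta_z$ are affine in $z$. Their analytic classes therefore exclude $\int\phi\,d\mu$ when $\phi$ is a nonzero smooth bump supported inside $\Omega$.

*(iii) $E$ is Sinkhorn and $E'$ is sliced Wasserstein.* Let $\mu_{w,z}=(1-w)\delta_0+w\delta_{ze_1}$ for $z\in[0,1]$. Its sliced embedding is $zv_w$, with $\|v_w\|^2=w/d$.

For $f\in\mathcal A^{E'}$, the function $z\mapsto f(\mu_{w,z})$ is holomorphic and uniformly bounded on a disc of radius $cw^{-1/2}$. On $[0,1]$ it is thus within $O(w^{3/2})$ of a quadratic polynomial. If $\partial_wf(\mu_{w,z})|_{w=0}$ exists for all $z$, it must be a quadratic polynomial in $z$.

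Now take $u(\mu)=\langle\Pi y_1,g^\mu\rangle$. Apply Lemma B.1 with $\nu=(1-v)\delta_0+v\delta_{ze_1}$. Then $w=v\int e^{zy_1/\epsilon}d\mathcal U+O(v^2)$, and

$$\partial_wu(\mu_{w,z})|_{w=0}=-\epsilon\,\frac{\int(\Pi y_1)\,e^{zy_1/\epsilon}\,d\mathcal U}{\int e^{zy_1/\epsilon}\,d\mathcal U}.$$

The right side is bounded, nonconstant and real-analytic on $\mathbb R$. It is therefore not a polynomial on $[0,1]$.

*Item 3.* Use the Sobolev embedding of order $s$. Let $\mu$ have a density bounded away from zero. By Gram–Schmidt, choose signed measures $\chi_j$ with bounded densities and total mass zero, whose embeddings $v_j$ are orthonormal.

For $f\in\mathcal K_\gamma$, the feature expansion centred at $x_\mu$ gives

$$\partial_t^2f(\mu+t\chi_j)|_{t=0}=-2\gamma f(\mu)+\langle G,v_j\otimes v_j\rangle$$

for some $G\in\mathcal H\otimes\mathcal H$. The tensors $v_j\otimes v_j$ are orthonormal, so the left side tends to $-2\gamma f(\mu)$.

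Suppose that $f$ is also Sinkhorn-analytic. By item 1, it is analytic for a Sobolev embedding of some order $s'>s$. The left side is then $O(\|\chi_j\|^2_{(H^{s'})^*})$, which tends to zero because $H^{s'}\subset H^s$ is compact. If $f$ is affine in $\mu$, the left side vanishes. If $f\in\mathcal K_{\gamma'}$ with $\gamma'\ne\gamma$, the left side also tends to $-2\gamma'f(\mu)$.

In each case $f(\mu)=0$. Such measures $\mu$ are dense in $\mathcal P(\Omega)$, so $f=0$. ∎
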